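\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ex}{\mathcal{E}}

\title{A Short Proof of Duality in Nonparametric Information Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grasselli's theorem on dual transports over the Pistone--Sempi manifold, including the construction of the manifold itself. The proof rests on one change--of--measure inequality for the exponential Orlicz norm, which we obtain from the triangle inequality. The atlas, its connected components, their convexity and the duality of the exponential and mixture transports then take a few lines each. We also derive the convex combination formula for the $\alpha$--derivatives and determine when their values are tangent vectors.
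\end{abstract}

\section{Introduction}

Information geometry treats a family of probability distributions as a manifold. In finite dimensions its basic objects are the Fisher metric of \citet{Rao45} and two connections, called exponential and mixture. These are dual with respect to the metric, and the $\alpha$--connections interpolate between them (see \citet{Amari85} and \citet{AN00}).

The nonparametric theory begins with \citet{PS95}, who made the set $\M$ of all positive densities into a Banach manifold modelled on exponential Orlicz spaces. \citet{PR99} developed this construction, and \citet{GP98} introduced connections, each on its own bundle. \citet{G10} then obtained duality on the tangent bundle itself. His main result, spread over his Propositions 1--4 and the identity following them, has three parts.
\begin{enumerate}
\item[(A)] The exponential charts form an affine $C^\infty$--atlas on $\M$.
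\item[(B)] The convex mixtures of two densities $q_1,q_2$ in a chart domain stay in their connected component. The segment can be prolonged past both ends within the component if and only if $\log(q_1/q_2)$ is bounded.
\item[(C)] In that case $q_1$ and $q_2$ have the same $L\log L$ space, and $u\mapsto (q_1/q_2)u$ is an isomorphism of tangent spaces, dual to the exponential transport with respect to the Fisher information.
\end{enumerate}
His proof takes from the earlier papers both the invariance of the Orlicz space along exponential models and the description of the components.

The shortest complete route that we know of combines \citet{CP07}, \citet{SST16} and \citet{P20}. One first shows that the Orlicz space is constant along an open exponential arc, by prolonging the arc and interpolating. \citet{P20} does this through the joint convexity of an integral in two parameters; H\"older's inequality also serves, as in \citet{AJLS15}. One then needs a lemma saying that equal Orlicz spaces have equivalent norms \citep[Lemma 1]{CP07}, or else the explicit estimates of \citet{ST21} and \citet{T24}. Next, one shows that connection by open arcs is transitive. Convexity of the components is a further estimate \citep[Proposition 4.21]{SST16}.

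We replace these steps by the inequality
\[
N_p(f)\le \bigl(2+N_p(\log(q/p))\bigr)\,N_q(f),
\]
where $N_p$ is the exponential Orlicz norm at $p$. Its proof takes three lines, with no interpolation and no closed graph argument. It shows directly that two densities lie in the same component exactly when they have the same Orlicz space. Transitivity is then that of equality, and convexity is linearity of the integral in the density. This description of the components is due to \citet[Theorem 4.7]{SST16}, building on \citet{CP07}. Our contribution is the inequality, which we have not found in the literature, and the shorter proof it gives.

Section 2 proves the inequality, assuming only the elementary properties of the Luxemburg norm. Section 3 proves (A). Section 4 proves (B) and (C) for any two points of a component, and shows that boundedness is also necessary for the isomorphism. This completes the main result. Sections 5 and 6 recover the remaining results of \citet{G10}, on $\alpha$--derivatives and auto--parallel curves. One of these needs a correction: the mixture derivative in his Proposition 5 is not always a tangent vector. We give a counterexample and the exact condition.

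\section{Orlicz Spaces}

Fix a measure space $(\Omega,\Sigma,\mu)$ and identify functions that agree almost everywhere. Let $\M$ be the set of strictly positive probability densities. For $p\in\M$ write
\[
\E_pf=\int_\Omega fp\,d\mu,\qquad Z_p(f)=\E_pe^f\in(0,\infty],\qquad P_pf=f-\E_pf .
\]
Let $\Psi$ be a Young function, that is, an even convex function on $\mathbb R$ that vanishes at $0$ and tends to infinity. The Orlicz space $L^\Psi(p)$ consists of the measurable $f$ with $\E_p\Psi(\delta f)<\infty$ for some $\delta>0$. It is a Banach space under the Luxemburg norm
\[
N^\Psi_p(f)=\inf\{k>0:\E_p\Psi(f/k)\le1\}.
\]
Its closed unit ball is $\{f:\E_p\Psi(f)\le1\}$. If $|f|\le|g|$ and $g$ belongs to the space, then so does $f$, and $N_p^\Psi(f)\le N_p^\Psi(g)$. These facts are in \citet[Chapter 3]{RR91}.

For $C\ge1$, convexity gives $\Psi(x/C)\le\Psi(x)/C$. Hence $\E_p\Psi(f)\le C$ implies $N_p^\Psi(f)\le C$. In particular, for $p,q\in\M$,
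\begin{equation}\label{dom}
q\le Cp\quad\Longrightarrow\quad L^\Psi(p)\subset L^\Psi(q)\ \text{ and }\ N^\Psi_q\le CN^\Psi_p .
\end{equation}

For $\Phi_1(x)=\cosh x-1$ we write simply $L(p)$ and $N_p$. Thus $f\in L(p)$ if and only if $Z_p(\delta f)$ and $Z_p(-\delta f)$ are finite for some $\delta>0$. With $x^+=\max(x,0)$, the bounds $e^{|x|}\le2\Phi_1(x)+2$ and $\Phi_1(x^+)\le e^x/2$ give
\begin{align}
N_p(f)\le1&\quad\Longrightarrow\quad Z_p(|f|)\le4,\label{up}\\
Z_p(g)\le4&\quad\Longrightarrow\quad g^+\in L(p)\ \text{ and }\ N_p(g^+)\le2.\label{down}
\end{align}
By \eqref{up}, $L(p)$ embeds continuously in every Lebesgue space $L^k(p)$ with $1\le k<\infty$.

\begin{proposition}\label{key}
Let $p,q\in\M$ and suppose that $w=\log(q/p)$ belongs to $L(p)$. Then $L(q)\subset L(p)$ and
\[
N_p(f)\le\bigl(2+N_p(w)\bigr)N_q(f),\qquad f\in L(q).
\]
\end{proposition}

\begin{proof}
Let $N_q(f)\le1$. By \eqref{up}, $Z_p(w+|f|)=Z_q(|f|)\le4$. By \eqref{down}, $N_p\bigl((w+|f|)^+\bigr)\le2$. Since
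\[
|f|\le(w+|f|)^++|w|,
\]
the triangle inequality gives $N_p(f)\le2+N_p(w)$.
\end{proof}

\section{The Pistone--Sempi Manifold}

Let $B_p=\{u\in L(p):\E_pu=0\}$, a closed subspace of $L(p)$, and let $\V_p$ be its open unit ball. Let $\Z_p$ be the interior in $L(p)$ of $\{f:Z_p(f)<\infty\}$. This set is convex and invariant under adding constants, and it contains $\V_p$ by \eqref{up}. For $u\in B_p$ with $Z_p(u)<\infty$ put
\[
e_p(u)=\frac{e^u}{Z_p(u)}\,p .
\]
This map is injective, with inverse $q\mapsto P_p\log(q/p)$. The chart at $p$ is the restriction of $e_p^{-1}$ to $\U_p=e_p(\V_p)$. The \emph{maximal exponential model} at $p$ is
\[
\Ex(p)=e_p(B_p\cap\Z_p)=\{q\in\M:\log(q/p)\in\Z_p\}\supset\U_p .
\]

\begin{proposition}\label{class}
For $p,q\in\M$, we have $q\in\Ex(p)$ if and only if $L(q)=L(p)$. In that case $N_p$ and $N_q$ are equivalent.
\end{proposition}

\begin{proof}
Put $w=\log(q/p)$. We first check that each of the two conditions implies $w\in L(p)\cap L(q)$. If $w\in\Z_p$, then $w\in L(p)$ and
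\[
Z_q(\pm\delta w)=Z_p\bigl((1\pm\delta)w\bigr)<\infty
\]
for small $\delta$, so $w\in L(q)$. If instead $L(q)=L(p)$, note that $Z_p(w)=Z_q(-w)=1$. By \eqref{down}, both $w^+$ and $(-w)^+$ lie in the common space, and hence so does $w$.

Now suppose that $w\in L(p)\cap L(q)$. Proposition \ref{key}, applied in both directions, gives $L(p)=L(q)$ with equivalent norms. The unit ball of $N_q$ is therefore a neighbourhood of $0$ in $L(p)$. On this ball $Z_p(w+f)=Z_q(f)\le4$, so $w\in\Z_p$. Thus both conditions hold.
\end{proof}

Splitting $w$ into its positive and negative parts is an idea of \citet[Lemma 4.5 and Proposition 4.6]{SST16}. Given Proposition \ref{class}, the atlas follows by the usual argument with affine changes of chart (see \citet{P13} and \citet{ChP22}).

\begin{proposition}\label{atlas}
The charts $(\U_p,e_p^{-1})$, $p\in\M$, form an affine $C^\infty$--atlas. The connected component of $p$ is $\Ex(p)$.
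\end{proposition}

\begin{proof}
By Proposition \ref{class} the sets $\Ex(p)$ partition $\M$, and $\U_p$ can meet $\U_q$ only if $q\in\Ex(p)$. For such $q$, the same proposition shows that
\[
T:B_p\to B_q,\qquad Tu=P_q\bigl(u+\log(p/q)\bigr)
\]
is a continuous affine map. Exchanging $p$ and $q$ gives its inverse. Moreover $e_p=e_q\circ T$, the two sides having the same domain. Hence
\[
e_p^{-1}(\U_p\cap\U_q)=\V_p\cap T^{-1}(\V_q)
\]
is open, and the change of chart is a restriction of $T$. Since $p\in\U_p$, the charts cover $\M$, so they form an atlas.

Each $\Ex(p)$ is open, since it contains $\U_q$ whenever it contains $q$. Given $u\in B_p\cap\Z_p$, take $q=e_p(u)$. Then $Tu=0$, so $e_p=e_q\circ T$ is continuous at $u$. Thus $\Ex(p)$ is a continuous image of the convex set $B_p\cap\Z_p$. A partition into connected open sets is the partition into components.
\end{proof}

We identify the tangent space $T_p\M$ with $B_p$ through the chart at $p$.

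\section{The Fisher Information and Dual Transports}

The Fisher information is the scalar product $\langle u,v\rangle_p=\E_p(uv)$ on $B_p$. It is continuous because $L(p)$ embeds in $L^2(p)$. For $q_1,q_2\in\Ex(p)$ and $u\in B_{q_1}$ define
\[
\tau^{(1)}_{q_1q_2}u=P_{q_2}u,\qquad \tau^{(-1)}_{q_1q_2}u=\frac{q_1}{q_2}\,u .
\]
The exponential transport $\tau^{(1)}_{q_1q_2}$ is the linear part of a change of chart $T$, so it is an isomorphism from $B_{q_1}$ onto $B_{q_2}$. Before turning to $\tau^{(-1)}$, we consider the mixtures $q(t)=tq_1+(1-t)q_2$.

\begin{proposition}\label{mix}
Let $q_1,q_2\in\Ex(p)$. Every $q\in\M$ satisfying $cq_1\le q\le C(q_1+q_2)$ for some constants $c,C>0$ belongs to $\Ex(p)$. In particular, $q(t)\in\Ex(p)$ for $0\le t\le1$.
\end{proposition}

\begin{proof}
We have $L(q_1)=L(q_2)=L(p)$. The lower bound gives $L(q)\subset L(p)$ by \eqref{dom}. For $f\in L(p)$ and small $\delta>0$, the upper bound gives
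\[
\E_q\Phi_1(\delta f)\le C\,\E_{q_1}\Phi_1(\delta f)+C\,\E_{q_2}\Phi_1(\delta f)<\infty .
\]
So $L(q)=L(p)$, and Proposition \ref{class} applies. For $q(t)$ with $t>0$, take $c=t$ and $C=1$.
\end{proof}

\begin{proposition}\label{dual}
Let $q_1=e_p(u_1)$ and $q_2=e_p(u_2)$ belong to $\Ex(p)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $u_1-u_2\in L^\infty$.
\item[(b)] $q(t)\in\Ex(p)$ for all $t$ in an open interval containing $[0,1]$.
\item[(c)] $\tau^{(-1)}_{q_1q_2}$ is an isomorphism of Banach spaces from $B_{q_1}$ onto $B_{q_2}$.
\end{enumerate}
When they hold, $L^\Psi(q_1)=L^\Psi(q_2)$ with equivalent norms for every Young function $\Psi$, including $\Phi_3(x)=(1+|x|)\log(1+|x|)-|x|$, and
\begin{equation}\label{duality}
\bigl\langle\tau^{(1)}_{q_1q_2}u,\ \tau^{(-1)}_{q_1q_2}v\bigr\rangle_{q_2}=\langle u,v\rangle_{q_1},\qquad u,v\in B_{q_1}.
\end{equation}
\end{proposition}

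\begin{proof}
Put $\rho=q_1/q_2$. Since $\log\rho$ and $u_1-u_2$ differ by a constant, (a) says that $C^{-1}\le\rho\le C$ for some $C\ge1$. Under (a), the assertion about $L^\Psi$ is therefore \eqref{dom}.

(a)$\Rightarrow$(b). For $t\in[0,1]$ the ratio $q(t)/q_2=1+t(\rho-1)$ lies in $[C^{-1},C]$. As $|\rho-1|\le C$, it lies in $[(2C)^{-1},2C]$ for all $t$ within $1/(2C^2)$ of $[0,1]$. For these $t$ we get $L(q(t))=L(q_2)$ from \eqref{dom}, so $q(t)\in\Ex(p)$.

(b)$\Rightarrow$(a). Positivity of $q(1+\varepsilon)$ and $q(-\varepsilon)$ gives $\varepsilon/(1+\varepsilon)\le\rho\le(1+\varepsilon)/\varepsilon$.

(a)$\Rightarrow$(c). We have $N_{q_2}(\rho u)\le CN_{q_2}(u)\le C^2N_{q_1}(u)$ and $\E_{q_2}(\rho u)=\E_{q_1}u$. So multiplication by $\rho$ maps $B_{q_1}$ continuously into $B_{q_2}$. Exchanging $q_1$ and $q_2$ gives the inverse.

(c)$\Rightarrow$(a). Suppose that $\rho$ is unbounded. For each $K$, the set $\{\rho>K\}$ splits into two sets of positive measure, so it supports a nonzero bounded $u\in B_{q_1}$. Then $N_{q_2}(\rho u)\ge KN_{q_2}(u)$. Since $N_{q_1}$ and $N_{q_2}$ are equivalent, this contradicts (c). The same argument for the inverse map bounds $1/\rho$.

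Finally, the left side of \eqref{duality} is $\E_{q_1}[(u-\E_{q_2}u)v]$. This equals $\E_{q_1}(uv)$ because $\E_{q_1}v=0$.
\end{proof}

The positivity argument for (a)$\Leftrightarrow$(b) and the convexity argument behind \eqref{dom} are those of \citet{G10}; see also \citet[Proposition 15]{CP07} and \citet[Theorem 4.11]{SST16}. Since $\U_p\subset\Ex(p)$, statements (A), (B) and (C) are now proved.

\section{$\alpha$--derivatives}

Let $\gamma(t)=e_p(u(t))$ be a curve through $p$ with velocity $v$, so that $u(t)=tv+o(t)$ in $B_p$. Let $s(t)\in B_{\gamma(t)}$ be a vector field along $\gamma$ with $s(t)=s+t\,d_vs+o(t)$ in $L(p)$. We do not assume that the ratios $\gamma(t)/p$ are bounded.

\begin{proposition}\label{expand}
For all $a\in\mathbb R$ and $1\le k<\infty$,
\[
(\gamma(t)/p)^a\,s(t)=s+t\,(d_vs+a\,vs)+o(t)\qquad\text{in }L^k(p).
\]
\end{proposition}

\begin{proof}
The power series gives $|e^{\delta x}-1-\delta x|\le\delta^2e^{|x|}$ for $0<\delta\le1$. Taking $\delta=kN_p(f)$ and $x=f/\delta$, and using \eqref{up}, we obtain
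\[
\|e^f-1-f\|_{L^k(p)}\le4k^2N_p(f)^2\qquad\text{whenever }kN_p(f)\le1 .
\]
Since $\E_pu(t)=0$, the case $k=1$ gives $Z_p(u(t))=1+O(t^2)$. Hence
\[
(\gamma(t)/p)^a=e^{au(t)}Z_p(u(t))^{-a}=1+atv+o(t)
\]
in every $L^k(p)$. Multiply this by the expansion of $s(t)$, using the continuity of the product $L^{2k}(p)\times L^{2k}(p)\to L^k(p)$.
\end{proof}

The estimate on $e^f$ is a weak form of the analyticity proved in \citet{CP07}. Our hypothesis on $s(t)$ holds for every differentiable vector field. Indeed, its expression in the chart at $p$ is $S(t)=P_ps(t)$, and $s(t)=S(t)-\E_p[(\gamma(t)/p)S(t)]$ is differentiable at $0$ by the same product rule.

Differentiating $\tau^{(1)}_{\gamma(t)p}s(t)$ in $L(p)$ and $\tau^{(-1)}_{\gamma(t)p}s(t)$ in $L^k(p)$ at $t=0$ gives the exponential and mixture derivatives
\[
\nabla^{(1)}_vs=P_p\,d_vs,\qquad D^{(-1)}_vs=d_vs+vs .
\]
The second has $p$--mean zero, being the derivative of a curve of functions with $p$--mean zero.

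For $\alpha\in[-1,1)$ put $a=(1-\alpha)/2$. Following \citet{GP98}, \citet{G10} defines $D^\alpha_vs$ through the embedding $q\mapsto q^a/a$ of $\M$ into a sphere of $L^{1/a}(\mu)$. One differentiates the pushed--forward field $\gamma(t)^as(t)$ in $L^{1/a}(\mu)$ at $t=0$, applies the tangential projection
\[
\Pi_pg=g-p^a\int_\Omega g\,p^{1-a}\,d\mu,
\]
and divides by $p^a$.

\begin{proposition}\label{alpha}
For $\alpha\in[-1,1)$ the derivative $D_v^\alpha s$ exists, belongs to every $L^k(p)$ with $k<\infty$, and satisfies
\[
D^\alpha_vs=\frac{1+\alpha}2\,\nabla^{(1)}_vs+\frac{1-\alpha}2\,D^{(-1)}_vs .
\]
It belongs to $B_p$ if and only if $vs\in L(p)$, in particular whenever $v$ or $s$ is bounded.
\end{proposition}

\begin{proof}
Multiplication by $p^a$ is an isometry from $L^{1/a}(p)$ onto $L^{1/a}(\mu)$, and $\Pi_p(p^af)=p^aP_pf$. So Proposition \ref{expand} gives
\[
D^\alpha_vs=P_p(d_vs+a\,vs)=(1-a)P_p\,d_vs+a\,(d_vs+vs).
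\]
The last assertion follows because $d_vs\in L(p)$ and $a>0$.
\end{proof}

\begin{remark}
Proposition 5 of \citet{G10} asserts that $D^{(-1)}_vs\in B_p$ whenever the densities along $\gamma$ have bounded ratios. This can fail. On $(0,\infty)$ with Lebesgue measure, let $p(x)=e^{-x}$ and $g(x)=\log(1+x)$. Every power of $g$ lies in $L(p)$, so by Taylor's formula $t\mapsto\sin(tg)$ is a $C^\infty$ curve in $L(p)$. Thus, for small $t$, the curve $\gamma(t)=e_p(P_p\sin(tg))$ is smooth, stays in $\U_p$ and has bounded ratios. Its velocity at $0$ is $v=P_pg$. The vector field $q\mapsto x-\E_qx$ is constant in the chart at $p$, hence smooth, and its value at $p$ is $s=x-1$. But $vs\sim x\log x$ as $x\to\infty$, so $Z_p(\delta vs)=\infty$ for every $\delta>0$ and $vs\notin L(p)$.
\end{remark}

\section{Auto--parallel Curves}

An exponential model $\gamma(t)=e_p(tu)$ has velocity $P_{\gamma(t)}u=\tau^{(1)}_{p\gamma(t)}u$, so it is auto--parallel for $\nabla^{(1)}$. For $\alpha\in[-1,1)$, again with $a=(1-\alpha)/2$, the great circle arc between the images of $q_1$ and $q_2$ on the sphere pulls back to
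\begin{equation}\label{arc}
\gamma(t)=\bigl(\lambda(t)h(t)\bigr)^{1/a},\qquad h(t)=tq_1^a+(1-t)q_2^a,\qquad 0\le t\le1,
\end{equation}
where $\lambda(t)>0$ is the normalizing constant.

\begin{proposition}
If $q_1,q_2\in\Ex(p)$, then the curve \eqref{arc} lies in $\Ex(p)$. If moreover $\log(q_1/q_2)$ is bounded, the curve is auto--parallel for $D^\alpha$ after a change of parameter. For $\alpha=-1$ no change is needed.
\end{proposition}

\begin{proof}
We have $t^{1/a}q_1\le h(t)^{1/a}\le q_1+q_2$, so the first assertion follows from Proposition \ref{mix}.

If $\log(q_1/q_2)$ is bounded, then $h(t)/q_2^a$ is an affine curve in $L^\infty$ that is bounded away from zero. Hence $\lambda$ and $\gamma$ are smooth. Put $f=\gamma^a=\lambda h$. The velocity field $s=(\log\gamma)'$ pushes forward to $f'/a$. Since $h''=0$, the vector $f''-(2\lambda'/\lambda)f'$ is a multiple of $f$. The projection $\Pi_{\gamma(t)}$ annihilates $f$ and fixes $f'$, so $D^\alpha_ss=(2\lambda'/\lambda)s$. Passing to the parameter $\int\lambda^2\,dt$ removes the right side. For $\alpha=-1$ we have $\lambda=1$.
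\end{proof}

\section{Further Remarks}

Proposition \ref{key} is close to optimal. Its proof works with $|w|$ replaced by $w^-=(\log(p/q))^+$. On the other hand, $\E_q\Phi_1(w^-)\le Z_q(-w)/2=1/2$, so $N_q(w^-)\le1$ for all $p,q\in\M$. Therefore $L(q)\subset L(p)$ if and only if $w^-\in L(p)$, and the norm of the inclusion then lies between $N_p(w^-)$ and $N_p(w^-)+2$. Up to an additive constant, the change--of--measure constant is thus found by testing a single function.

\end{document}
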